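\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{A Short Convergence Proof for Photoacoustic Reconstruction
in a Rectangular Reflecting Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When photoacoustic data are recorded on the sound-hard walls of a rectangular
cavity, the initial pressure can be recovered by the iterative algorithm of
Kunyansky, Holman and Cox. The known proof of its convergence rests on a lower
bound for the gaps between eigenfrequencies, and estimates several kinds of
terms separately. This paper gives a shorter proof that needs no gap estimate.
Once the terms containing the sum and the difference of two frequencies are
added together, the square roots cancel, and the problem reduces to that for a
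vibrating string. The argument covers all dimensions at once. In 2D and in 3D
it lowers the sufficient acquisition time by a factor of more than $1.6$.
\end{abstract}

\section*{Introduction}

In photoacoustic tomography a short pulse of light raises the pressure inside
an object, and this initial pressure is to be found from the resulting sound
wave, recorded on a surrounding surface. Classical inversion methods rely on
the wave escaping from the imaged region. If the detectors form the walls of a
reflecting enclosure, the wave stays trapped, and other methods are required.

For a square or a cube with detectors on mutually adjacent faces, such a method
was proposed by Kunyansky, Holman and Cox \cite{KHC}. It estimates each Fourier
coefficient of the image from a windowed time series, and then corrects these
estimates iteratively. The main theorem of \cite{KHC}, stated there in a 2D and
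a 3D version, asserts that the iterations converge once the acquisition time
exceeds an explicit threshold. More general cavities have since been treated by
gradual, averaged and dissipative time reversal \cite{HK,SY,NK,CO} and by
control theory \cite{AM}. Those works analyze different algorithms, and we know
of no later proof of the theorem of \cite{KHC}.

The proof in \cite{KHC} bounds the row sums of the matrix that propagates the
error. It first establishes, in two cases, a lower bound for the distance
between two eigenfrequencies. It then estimates three types of matrix elements
one by one, adapts the computation to the remaining rows, and goes through it
again in 3D. Windowed sums of this kind go back to Ingham \cite{Ingham}. The
splitting of the modes according to their largest index, and the same 2D gap
inequality, were used by Mehrenberger \cite{Meh} to prove boundary
observability of a box (see also \cite[Section 3]{KL}; a gap inequality with a
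better constant can be found in \cite{LS}).

In the present paper we keep the row sums and the contraction argument of
\cite{KHC}, and replace all the estimates by one application of the identity
\begin{equation}
\frac{1}{(u-v)^{2}}+\frac{1}{(u+v)^{2}}=\frac{2(u^{2}+v^{2})}{(u^{2}-v^{2})^{2}}.
\label{E:identity}
\end{equation}
Its right side contains only the squares of $u$ and $v$, and the squared
eigenfrequencies are integer multiples of $\pi^{2}$. We also let the indices
run over all integers, as is customary in Ingham-type arguments. One formula
then describes every row of the matrix, including that of the constant mode.

The problem is set up in Section~\ref{S:formulation}, and the algorithm is
recalled in Section~\ref{S:algorithm}. The whole convergence proof is
Section~\ref{S:convergence}. In Section~\ref{S:comparison} we check that it
contains both versions of the original theorem, and observe that it also gives
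convergence of the images in $L^{2}$.

\section{Formulation of the problem\label{S:formulation}}

\subsection{Waves in a reflecting cavity}

Let $\Omega=[0,1]^{d}$ with $d\geq2$, and let the speed of sound be $1$. The
pressure $p(t,x)$ satisfies
\[
p_{tt}=\Delta p\ \text{ in }\Omega,\qquad
\frac{\partial p}{\partial n}=0\ \text{ on }\partial\Omega,\qquad
p(0,x)=f(x),\qquad p_{t}(0,x)=0.
\]
The data $\mathbf{g}=(g_{1},\dots,g_{d})$ are the restrictions
$g_{j}=p|_{x_{j}=0}$ for $0\leq t\leq T$. Since $p$ is even in $t$, they are
known on $[-T,T]$. The task is to find $f$ from $\mathbf{g}$.

\subsection{Series solution of the forward problem}

For $k\in\mathbb{Z}^{d}$ put
\[
\varphi_{k}(x)=\prod_{i=1}^{d}\cos(\pi k_{i}x_{i}),\qquad
\omega_{k}=\pi|k|,\qquad
f_{k}=\int_{\Omega}f\varphi_{k}\,dx,
\]
where $|k|$ is the Euclidean length. The $f_{k}$ are the Fourier coefficients
of the even $2$-periodic extension of $f$, and
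\[
p(t,x)=\sum_{k\in\mathbb{Z}^{d}}f_{k}\,\varphi_{k}(x)\cos(\omega_{k}t).
\]
Let $\mathbb{L}$ be the Banach space of bounded arrays
$H=\{h_{k}\}_{k\in\mathbb{Z}^{d}}$ that are even in each index, with the norm
$\|H\|_{\infty}=\sup_{k}|h_{k}|$. The array $F=\{f_{k}\}$ lies in $\mathbb{L}$
for every integrable $f$.

When the face $x_{j}=0$ is under discussion, we write $(k',m)$ for the
multi-index whose $j$-th entry is $m$ and whose other entries form the vector
$k'$. Integration of $g_{j}$ against $\prod_{i\neq j}\cos(\pi k_{i}x_{i})$ over
this face produces the time series
\begin{equation}
g_{j,k'}(t)=\sum_{m\in\mathbb{Z}}f_{k',m}\cos(\omega_{k',m}t).
\label{E:modes}
\end{equation}
Since $\omega_{k',m}\geq\pi|m|$, this series converges in the sense of
distributions for every $F\in\mathbb{L}$. Thus (\ref{E:modes}) defines the
forward operator $\mathcal{W}:F\mapsto\mathbf{g}$ on all of $\mathbb{L}$.

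\section{The reconstruction algorithm and its convergence}

\subsection{Reconstruction from adjacent faces\label{S:algorithm}}

Fix a smooth even window $\eta$, supported in $[-1,1]$ and with nonzero
integral. Its normalized Fourier transform
\[
w(\xi)=\frac{\widehat{\eta}(\xi)}{\widehat{\eta}(0)}
=\frac{\int\eta(t)\cos(\xi t)\,dt}{\int\eta(t)\,dt}
\]
equals $1$ at the origin and decays rapidly. Let $B$ be any constant such that
\begin{equation}
|w(\xi)|\leq B/\xi^{2},\qquad\xi\neq0. \label{E:decay}
\end{equation}

The algorithm of \cite{KHC} reads the coefficient $f_{k}$ from the face
$x_{j}=0$, where $j=j(k)$ is chosen so that $|k_{j}|$ is largest. Ties may be
broken by any rule that depends only on $|k_{1}|,\dots,|k_{d}|$. Writing
$k=(k',l)$ with $l=k_{j}$, we have
\begin{equation}
|k'|^{2}\leq(d-1)\,l^{2}. \label{E:sector}
\end{equation}
The approximate inverse $\mathcal{R}$ is given by
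\begin{equation}
(\mathcal{R}\mathbf{g})_{k}
=\frac{\int\eta(t/T)\,g_{j,k'}(t)\cos(\omega_{k}t)\,dt}{\int\eta(t/T)\,dt},
\label{E:R}
\end{equation}
and the iterations are
\begin{equation}
F^{(0)}=\mathcal{R}\mathbf{g},\qquad
F^{(K)}=F^{(K-1)}+\mathcal{R}\bigl(\mathbf{g}-\mathcal{W}F^{(K-1)}\bigr),
\quad K=1,2,\dots \label{E:iter}
\end{equation}
The $K$-th image $f^{(K)}$ is the sum of the Fourier series with coefficients
$F^{(K)}=\{f^{(K)}_{k}\}$. With $\mathcal{A}=\mathcal{RW}-\mathcal{I}$, the
recurrence reads $F^{(K)}=F^{(0)}-\mathcal{A}F^{(K-1)}$, so the iterates are
the partial sums of the Neumann series
\begin{equation}
\sum_{n=0}^{\infty}(-\mathcal{A})^{n}F^{(0)}. \label{E:Neumann}
\end{equation}

\subsection{Convergence analysis\label{S:convergence}}

Fix $H\in\mathbb{L}$ and $k=(k',l)$ as in (\ref{E:sector}), and abbreviate
$h_{m}=h_{k',m}$ and $\nu_{m}=\omega_{k',m}=\pi\sqrt{|k'|^{2}+m^{2}}$. We
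substitute the series (\ref{E:modes}) for $\mathcal{W}H$ into (\ref{E:R}) and
integrate term by term, which is allowed because $\eta(t/T)\cos(\omega_{k}t)$
is a test function. The formula for a product of two cosines gives
\[
(\mathcal{RW}H)_{k}=\frac{1}{2}\sum_{m\in\mathbb{Z}}\sum_{\pm}
w\bigl(T(\nu_{l}\pm\nu_{m})\bigr)\,h_{m}.
\]
The argument of $w$ vanishes in exactly two terms: those with $m\in\{l,-l\}$
and the minus sign if $l\neq0$, and those with $m=0$ if $l=0$ (in which case
$k'=0$). These two terms add up to $h_{l}$, so $(\mathcal{A}H)_{k}$ is the sum
of all the others. By (\ref{E:decay}),
\begin{equation}
|(\mathcal{A}H)_{k}|\leq\frac{B}{2T^{2}}\sum_{m\in\mathbb{Z}}|h_{m}|
\psum_{\pm}\frac{1}{(\nu_{l}\pm\nu_{m})^{2}}, \label{E:row}
\end{equation}
where a prime means that terms with zero denominator are left out.

Now we compare the inner sum with its one-dimensional counterpart. If
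$m^{2}\neq l^{2}$, then identity (\ref{E:identity}), inequality
(\ref{E:sector}), and identity (\ref{E:identity}) once more yield
\begin{equation}
\psum_{\pm}\frac{\pi^{2}}{(\nu_{l}\pm\nu_{m})^{2}}
=\frac{2(2|k'|^{2}+l^{2}+m^{2})}{(l^{2}-m^{2})^{2}}
\leq(2d-1)\frac{2(l^{2}+m^{2})}{(l^{2}-m^{2})^{2}}
=\psum_{\pm}\frac{2d-1}{(l\pm m)^{2}}. \label{E:key}
\end{equation}
The inequality between the two primed sums also holds if $m^{2}=l^{2}$: either
both are empty, or each has one term and $2\nu_{l}\geq2\pi|l|$. Insert this
inequality into (\ref{E:row}). As $h_{-m}=h_{m}$, the two signs contribute
equally, and
\begin{equation}
|(\mathcal{A}H)_{k}|\leq\frac{(2d-1)B}{\pi^{2}T^{2}}
\sum_{m\neq l}\frac{|h_{m}|}{(l-m)^{2}}. \label{E:pointwise}
\end{equation}
Since $\sum_{n\neq0}n^{-2}=\pi^{2}/3$, we have proved

\begin{lemma}
\label{L:norm}For every $T>0$ the operator $\mathcal{A}$ maps $\mathbb{L}$
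into itself, and
\[
\|\mathcal{A}\|_{\infty}\leq q:=\frac{(2d-1)B}{3T^{2}}.
\]
\end{lemma}

If $q<1$, the series (\ref{E:Neumann}) is dominated by a convergent geometric
series. For data $\mathbf{g}=\mathcal{W}F$ we have
$F^{(0)}=(\mathcal{I}+\mathcal{A})F$, so its partial sums telescope:
\begin{equation}
F^{(K)}=F-(-\mathcal{A})^{K+1}F. \label{E:error}
\end{equation}
This gives the main result.

\begin{theorem}
\label{T:main}Let $d\geq2$, and let the acquisition time satisfy
\begin{equation}
T>\sqrt{(2d-1)B/3}. \label{E:time}
\end{equation}
Then the Neumann series (\ref{E:Neumann}) converges in the $\infty$-norm for
every $F^{(0)}\in\mathbb{L}$. If $\mathbf{g}=\mathcal{W}F$ with
$F\in\mathbb{L}$, the iterations (\ref{E:iter}) satisfy
\[
\sup_{k}|f_{k}^{(K)}-f_{k}|\leq q^{K+1}\|F\|_{\infty}
\underset{K\rightarrow\infty}{\longrightarrow}0.
\]
\end{theorem}

\section{Comparison with the original theorem\label{S:comparison}}

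\subsection{The 2D and 3D statements}

The theorems of \cite{KHC} assert the convergence of the Neumann series and of
the iterations, in the supremum norm of the cosine coefficients, provided that
$|w(\xi)|\leq B/(1+\xi^{2})$ and $T^{2}>C_{d}B$, where
\[
C_{2}=\frac{12+17\pi^{2}}{6\pi^{2}}\approx3.04,\qquad
C_{3}=\frac{12+25\pi^{2}}{6\pi^{2}}\approx4.37.
\]
This decay bound implies (\ref{E:decay}), and condition (\ref{E:time}) has the
smaller constants $1$ and $5/3$ in place of $C_{2}$ and $C_{3}$. It remains to
match two conventions.

First, the coefficients in \cite{KHC} have nonnegative indices and equal
$2^{s(k)}f_{k}$, where $s(k)$ is the number of nonzero entries of $k$.
Likewise, the time series used there are $2^{s(k')}g_{j,k'}$. The first
approximation in \cite{KHC} is the quotient (\ref{E:R}) formed with these time
series, doubled when $k\neq0$. Since $l\neq0$ whenever $k\neq0$, it equals
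$2^{s(k)}(\mathcal{R}\mathbf{g})_{k}$. Hence the iterates are the same as ours.
The two supremum norms differ by a factor of at most $2^{d}$, so
Theorem~\ref{T:main} contains both theorems of \cite{KHC}. The norm bounds
$C_{d}B/T^{2}$ in the two lemmas of that paper follow as well. Indeed, changing
one entry of $k$ changes $s(k)$ by at most $1$, so (\ref{E:pointwise}) bounds
the norm of $\mathcal{A}$ in the convention of \cite{KHC} by $2q$. This is
$2B/T^{2}$ in 2D and $10B/(3T^{2})$ in 3D.

Second, the arXiv text of \cite{KHC} writes the decay bound for
$\widehat{\eta}$ and omits the denominators $\widehat{\eta}(0)$ from the
subsequent estimates. This amounts to the normalization $\widehat{\eta}(0)=1$,
that is, $\widehat{\eta}=w$. A normalization is necessary: multiplying $\eta$
by a small constant leaves the algorithm unchanged, and would otherwise make
every $T>0$ admissible. But for $T<1$ a nonzero smooth $f$ supported in
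$(T,1)^{d}$ produces zero data, by the finite speed of propagation, and cannot
be recovered.

\subsection{Convergence of the images}

Uniform convergence of the coefficients does not by itself give convergence of
the images in $L^{2}(\Omega)$, but the latter is also a consequence of
(\ref{E:pointwise}). The right side of (\ref{E:pointwise}) is the $k$-th entry
of $S_{j(k)}|H|$, where $S_{j}$ is the convolution in the $j$-th index with a
nonnegative sequence whose sum is $q$. By the triangle inequality, $S_{j}$ has
norm at most $q$ on $\ell^{2}(\mathbb{Z}^{d})$. Therefore
\[
\|\mathcal{A}H\|_{2}^{2}\leq\sum_{j=1}^{d}\bigl\|S_{j}|H|\bigr\|_{2}^{2}
\leq dq^{2}\|H\|_{2}^{2}.
\]
Together with (\ref{E:error}) and Parseval's identity
$\|f\|_{L^{2}(\Omega)}=\|F\|_{2}$, this proves

\begin{theorem}
If $f\in L^{2}(\Omega)$ and $\mathbf{g}=\mathcal{W}F$, then
\[
\|f^{(K)}-f\|_{L^{2}(\Omega)}\leq(\sqrt{d}\,q)^{K+1}\|f\|_{L^{2}(\Omega)}.
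\]
\end{theorem}

Here $\sqrt{d}\,q$ equals $\sqrt{2}\,B/T^{2}$ in 2D and $5B/(\sqrt{3}\,T^{2})$
in 3D. Since $\sqrt{2}<C_{2}$ and $5/\sqrt{3}<C_{3}$, the images converge in
$L^{2}(\Omega)$ for all acquisition times admitted in \cite{KHC}.

\end{document}
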